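\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\Q{{\mathbb Q}}
\def\rad{{\mathrm{rad}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{{\bf Squarefree Parts and Radicals of Mersenne Numbers and Power Sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $2^n-1=d_ny_n^2$ with $d_n$ squarefree. By a theorem of
J.~H.~E.~Cohn, at most $D^{1/2+o(1)}$ integers $n$ satisfy $d_n\le D$. We
show that the true exponent is zero, and that in fact there are at most
$\exp((\log D)^{o(1)})$ such $n$. We also show that the squarefree part of
a power sum with positive integer roots is either bounded or, for every
fixed $A$, exceeds $\exp((\log n)^A)$ for almost all $n$. The radical
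exceeds this bound for all but $N^{o(1)}$ integers $n\le N$. The proofs
use recent results on smooth shifted primes and on zeros of Dirichlet
$L$-functions.
\end{abstract}

\section{Introduction}

For a positive integer $m$, let $s(m)$ be its {\it squarefree part\/}, so
that $s(m)$ is squarefree and $m/s(m)$ is a square. It divides the {\it
radical\/} $\rad(m)$, which is the product of all primes dividing $m$. We
study these two functions on {\it power sums\/}
\begin{equation}
\label{eq:u}
u_n=c_1a_1^n+\ldots+c_ka_k^n,\qquad n=1,2,\ldots,
\end{equation}
where $k\ge2$, $a_1>\ldots>a_k\ge1$ are integers, and $c_1,\ldots,c_k$ are
nonzero integers with $c_1>0$. The finitely many $n$ with $u_n\le0$ are
ignored throughout.

The basic example is the sequence of Mersenne numbers, for which we put
$$
M(D)=\#\{n\ge1\ |\ s(2^n-1)\le D\}.
$$
The $abc$-conjecture implies that $s(2^n-1)=2^{n+o(n)}$, and so that
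$M(D)$ has order $\log D$. Much less has been proved. Cohn~\cite{Cohn} has
shown that $n-2$ divides the class number of $\Q(\sqrt{1-2^n})$ when $n>2$
and $n\ne6$. This gives
\begin{equation}
\label{eq:Cohn}
s(2^n-1)\gg(n/\log n)^2\qquad\text{and}\qquad M(D)\ll D^{1/2}\log D
\end{equation}
(all implied constants may depend on the power sum and on the parameters
which are declared to be fixed). A theorem of Granville~\cite{Gran} gives
more when $n$ has many divisors, see~\eqref{eq:tau} below, but it does not
help when $n$ is prime.

For the radical, Stewart~\cite{Stew1} has obtained the bound
\begin{equation}
\label{eq:Stew all}
\log\rad(2^n-1)\gg\frac{(\log n)^2}{\log\log n}
\end{equation}
for all large $n$, and the bound
\begin{equation}
\label{eq:Stew aa}
\log\rad(2^n-1)\ge(\log n)^{2+\log2+o(1)}
\end{equation}
for almost all $n$. The work of Pasten~\cite{Past}
extends~\eqref{eq:Stew all} to every power sum with $k=2$. For arbitrary
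$k$, Stewart~\cite{Stew2} has proved that
\begin{equation}
\label{eq:Stew gen}
\log\rad(u_n)\gg\frac{\log n\log\log n}{\log\log\log n}
\end{equation}
for all large $n$. These estimates rest on linear forms in logarithms.
They do not control the parity of exponents, and so say nothing about
$s(u_n)$.

We call the power sum~\eqref{eq:u} {\it nonsquare\/} if there is no
identity
\begin{equation}
\label{eq:square}
u_n=c_1a_1^n\left(e_0\delta_0^n+\ldots+e_r\delta_r^n\right)^2,
\end{equation}
valid for all large $n$, with rational $e_j\ne0$ and rational
$\delta_0>\ldots>\delta_r>0$. All sums with $k=2$ are nonsquare, and so is
the {\it Shanks sequence\/} $(2^n+3)^2-8$. An identity~\eqref{eq:square}
forces $s(u_n)$ to be bounded. For nonsquare sums, the results of Corvaja
and Zannier~\cite{CoZa} show that $s(u_n)\to\infty$, but give no rate. For
the sequences $f(g^n)$, where $f$ is a polynomial, Luca and
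Shparlinski~\cite{LuSh} and Banks and Shparlinski~\cite{BaSh} have used
the square sieve to count the $n\le N$ for which the squarefree part takes
given values. The resulting lower bounds on it are fixed powers of $N$.

Thus, as far as we know, the following two questions have been open. Is
$M(D)=D^{o(1)}$? Does the squarefree part of every nonsquare power sum
exceed each fixed power of $n$ for almost all $n$? Here we answer both in
the affirmative.

We use two results from recent preprints of OpenAI. One is a zero-free
half-plane for Dirichlet $L$-functions~\cite{OAI1}, and the other is a
lower bound for the number of smooth shifted primes~\cite{OAI2}. They are
quoted in Lemma~\ref{lem:QRH} and in part~(ii) of Lemma~\ref{lem:Smooth}.

\begin{theorem}
\label{thm:Mers}
For any fixed $\varepsilon>0$ and all $D\ge2$ we have
$$
M(D)\ll\exp\left((\log D)^\varepsilon\right).
$$
\end{theorem}

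In particular, for any fixed $A$ the inequality
$s(2^n-1)>\exp((\log N)^A)$ fails for only $N^{o(1)}$ integers $n\le N$.
For general power sums we get the same inequality with more exceptions.

\begin{theorem}
\label{thm:Sqfree}
Suppose that $u_n$ is a nonsquare power sum. Then for any fixed $A\ge1$
and all $N\ge3$ we have
$$
\#\left\{n\le N\ |\ s(u_n)\le\exp\left((\log N)^A\right)\right\}
\ll\frac{N}{(\log N)^A}.
$$
\end{theorem}

For $A>1$ this exceptional set is small enough for the result to apply to
almost all prime $n$ as well. For the radical, the exceptional set is
always as small as in Theorem~\ref{thm:Mers}. Outside this set,
the right-hand sides of~\eqref{eq:Stew all}, \eqref{eq:Stew aa}
and~\eqref{eq:Stew gen} can be replaced by any power of $\log n$.

\begin{theorem}
\label{thm:Rad}
For any power sum~\eqref{eq:u}, any fixed $A\ge1$ and $\varepsilon>0$, and
all $N\ge3$ we have
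$$
\#\left\{n\le N\ |\ \rad(u_n)\le\exp\left((\log N)^A\right)\right\}
\ll\exp\left((\log N)^\varepsilon\right).
$$
\end{theorem}

The method improves~\eqref{eq:Cohn} even without~\cite{OAI1}
and~\cite{OAI2}. Neither of them is used in the proof of the next result.

\begin{theorem}
\label{thm:Weak}
We have $M(D)\ll D^{2/7}$. Also, for any nonsquare power sum,
$$
\#\left\{n\le N\ |\ s(u_n)\le N^{7/2}\right\}\ll\frac{N}{(\log N)^3}.
$$
\end{theorem}

Unlike the square sieve, our argument needs no cancellation in sums over
$n$. Instead we put $n$ in a residue class modulo a small integer $L$
which is divisible by $p-1$ for very many primes $p$. Such moduli go back
to Erd\H{o}s~\cite{Erd}. On this class, the quadratic characters attached
to the numbers $s(u_n)$ agree at each of these primes which does not
divide $u_n$. We then show that few characters of small conductor can
agree so often.

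\section{Character Sums}

The letter $p$ always denotes a prime, and $(d/m)$ is the Jacobi symbol.
The first assertion of the next lemma is contained in the main theorem
of~\cite{OAI1}.

\begin{lemma}
\label{lem:QRH}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
Consequently, for any nonprincipal character $\chi$ modulo $q$ and any
$z\ge2$,
$$
\sum_{p\le z}\chi(p)\log p\ll z^{7/8}\log^2(qz).
$$
\end{lemma}

\begin{proof}
We deduce the second assertion from the first. Passing to the primitive
character changes the sum by $O(\log q)$, and including prime powers
changes it by $O(z^{1/2})$. By the functional equation, the nontrivial
zeros $\rho$ have real parts in $[1/8,7/8]$. The usual bound for the
number of zeros in a unit interval then gives
$\sum_{|\mathrm{Im}\,\rho|\le z}|\rho|^{-1}\ll\log^2(qz)$. It remains to
apply the explicit formula~\cite[Chapter~19]{Dav}, truncated at height
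$z$.
\end{proof}

For Theorem~\ref{thm:Weak} we replace Lemma~\ref{lem:QRH} by the large
sieve inequality of Heath-Brown~\cite[Theorem~1]{HB}, which we state in
its dual form.

\begin{lemma}
\label{lem:HB}
Let $d$ and $m$ run over odd squarefree positive integers. Then, as
$D\to\infty$, uniformly over complex-valued functions $f$,
$$
\sum_{d\le D}\left|\sum_{m\le D}f(m)\leg{d}{m}\right|^2
\le D^{1+o(1)}\sum_{m\le D}|f(m)|^2.
$$
\end{lemma}

Now let $\cQ$ be a set of odd primes $p\le z$, with a sign $\xi_p=\pm1$
attached to each of them. We define
$$
\cW=\left\{1\le d\le D\ |\ d\text{ squarefree},\
\leg{d}{p}=\xi_p\text{ for all }p\in\cQ\right\}
$$
and put $W=\#\cW$. The next two bounds are uniform in $\cQ$ and in the
signs.

\begin{lemma}
\label{lem:W1}
Suppose that $D$ is sufficiently large, $z=(\log D)^{40}$ and
$\#\cQ\ge z^{19/20}$. Then $W\ll z^{1/20}$.
\end{lemma}

\begin{proof}
Consider
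$$
\Sigma=\sum_{2<p\le z}\left(\sum_{d\in\cW}\leg{d}{p}\right)^2\log p.
$$
All terms are nonnegative, and for $p\in\cQ$ the inner sum is $\pm W$.
Hence
\begin{equation}
\label{eq:Sigma low}
\Sigma\ge W^2z^{19/20}.
\end{equation}

Next we expand the square. The diagonal terms contribute $O(Wz)$. If
$d_1,d_2\in\cW$ are distinct, then $d_1d_2$ is not a square. So on odd
primes $(d_1d_2/p)$ agrees with a nonprincipal character modulo
$q=4d_1d_2\le4D^2$. Since $\log(qz)\ll z^{1/40}$, Lemma~\ref{lem:QRH}
gives
\begin{equation}
\label{eq:Sigma up}
\Sigma\ll Wz+W^2z^{7/8+1/20}=Wz+W^2z^{37/40}.
\end{equation}
As $37/40<19/20$, the result follows from~\eqref{eq:Sigma low}
and~\eqref{eq:Sigma up}.
\end{proof}

In the second bound we average over the squarefree part by means of
Lemma~\ref{lem:HB}, as Shparlinski~\cite{Shp} does for Frobenius
discriminants. We combine this with Linnik's device~\cite{Lin} of passing
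from primes to their products.

\begin{lemma}
\label{lem:W2}
Fix $\lambda,\eta>0$ with $\lambda+\eta<1$. Suppose that
$z=(\log D)^{1/\lambda}$ and $\#\cQ\ge z^{1-\eta}$. Then
$W\le D^{\lambda+\eta+o(1)}$ as $D\to\infty$.
\end{lemma}

\begin{proof}
Put $j=\lfloor\log D/\log z\rfloor$, so that $j\le z^\lambda$ and
$D/z\le z^j\le D$. Each product of $j$ distinct primes of $\cQ$ is at most
$D$, and the number of these products is
$$
R=\binom{\#\cQ}{j}\ge\left(\frac{\#\cQ}{j}\right)^j
\ge z^{(1-\eta-\lambda)j}=D^{1-\lambda-\eta+o(1)}.
$$
Set $f(m)=\prod_{p\mid m}\xi_p$ on these products and $f(m)=0$ elsewhere.
Then
$$
\sum_{m\le D}f(m)\leg{d}{m}=R,\qquad d\in\cW.
$$
For the odd $d\in\cW$ we apply Lemma~\ref{lem:HB} to $f$. For the even
ones we apply it to $f(m)(2/m)$, with $d/2$ as the outer variable.
Together these give $WR^2\le D^{1+o(1)}R$, as required.
\end{proof}

\section{Shifted Primes and Square Classes of $u_n$}

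Let $P(m)$ be the largest prime factor of $m$. For a fixed
$\beta\in(0,1)$ and a large $z$ we put
$$
\cP=\cP(z,\beta)=\{2<p\le z\ |\ P(p-1)\le z^\beta\}.
$$

Lichtman~\cite[Theorem~1.1]{Lich} has shown that for
$\beta>15/(32\sqrt e)=0.2843\ldots$ there are $\gg x/(\log x)^{O(1)}$
primes $p\in(x,2x]$ with $P(p-1)\le x^\beta$.
By~\cite[Theorem~1.2]{OAI2}, for $0<\beta<1/4$ there are at least
$x^{1-o(1)}$ such primes in $(2x,5x]$. Taking $x=z/2$ and $x=z/5$
respectively, we get the following statement.

\begin{lemma}
\label{lem:Smooth}
We have $\#\cP=z^{1+o(1)}$ as $z\to\infty$, provided that
\begin{itemize}
\item[(i)] $\beta=0.2844$, or
\item[(ii)] $\beta$ is any fixed number with $0<\beta<1/4$.
\end{itemize}
\end{lemma}

Given a large $D$, we work with one of two choices of parameters. The
first is
\begin{equation}
\label{eq:choice1}
z=(\log D)^{40},\qquad\beta=\vartheta/80,
\end{equation}
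where $\vartheta\in(0,1)$ is fixed. The second is
\begin{equation}
\label{eq:choice2}
z=(\log D)^{1/0.285},\qquad\beta=0.2844.
\end{equation}
In both cases $\log D\le z^{0.285}$, so Lemma~\ref{lem:Smooth} yields
\begin{equation}
\label{eq:P large}
z^{1/2}\log D=o(\#\cP)\qquad\text{and}\qquad\#\cP\gg(\log D)^3.
\end{equation}

We say that $n$ is {\it regular\/} if at least $\#\cP/(2k)$ primes of
$\cP$ do not divide $u_n$, and {\it irregular\/} otherwise. Let $T(D)$ be
the number of $d\le D$ such that $s(u_n)=d$ for at least one regular $n$.
Note that the size of $n$ is not restricted here.

\begin{lemma}
\label{lem:T}
With the choice~\eqref{eq:choice1} we have
$T(D)\ll\exp((\log D)^\vartheta)$. With the choice~\eqref{eq:choice2} we
have $T(D)\ll D^{0.2852}$.
\end{lemma}

\begin{proof}
Let $L$ be the least common multiple of the numbers $p-1$, $p\in\cP$.
Every prime dividing $L$ is at most $z^\beta$, and every prime power
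dividing $L$ is at most $z$. Therefore
\begin{equation}
\label{eq:L}
\log L\le\pi(z^\beta)\log z\ll z^\beta.
\end{equation}

Take a residue class modulo $L$ which contains a regular integer $m$, and
put
$$
\cQ=\{p\in\cP\ |\ p\nmid u_m\},\qquad\xi_p=\leg{u_m}{p}.
$$
Then $\#\cQ\ge\#\cP/(2k)=z^{1+o(1)}$. If $n\equiv m\pmod L$ and $p\in\cQ$,
then $u_n\equiv u_m\not\equiv0\pmod p$ by Fermat's little theorem. Hence
$$
\leg{s(u_n)}{p}=\leg{u_n}{p}=\xi_p.
$$
Thus all values $s(u_n)\le D$ taken on this class lie in a single set
$\cW$.

In the case~\eqref{eq:choice1}, Lemma~\ref{lem:W1} now gives
$T(D)\ll Lz^{1/20}$, while $\log L\ll(\log D)^{\vartheta/2}$
by~\eqref{eq:L}. In the case~\eqref{eq:choice2}, Lemma~\ref{lem:W2} with
$\lambda=0.285$ and $\eta=0.0001$ gives $T(D)\le LD^{0.2851+o(1)}$. Here
$\log L\ll(\log D)^{0.2844/0.285}$, so $L=D^{o(1)}$.
\end{proof}

To pass from values to indices, we must count the irregular $n$ and also
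the repetitions among the $s(u_n)$. For Mersenne numbers, both tasks are
handled by the following theorem of Granville~\cite{Gran}.

\begin{lemma}
\label{lem:Gran}
For every integer $m>1$ with $m\ne6$, there is a prime $q_m$ which divides
$2^m-1$ to an odd power and divides no $2^h-1$ with $1\le h<m$.
\end{lemma}

\begin{lemma}
\label{lem:Mers}
Let $u_n=2^n-1$. With either choice of parameters, $M(D)\le T(D)+1$ for
all sufficiently large $D$.
\end{lemma}

\begin{proof}
If $n\ne1,6$, then $q_n$ divides $s(u_n)$ and no earlier term. So the
values $s(u_n)$ with $n\ne6$ are distinct. It is therefore enough to show
that every $n$ with $s(u_n)\le D$ is regular.

Let $m\mid n$ and $m\ne1,6$. Since
$$
\frac{2^n-1}{2^m-1}\equiv\frac nm\pmod{q_m},
$$
either $q_m\mid n$, or $q_m$ divides $u_n$ to an odd power. In both cases
$q_m\mid ns(u_n)$. The order of $2$ modulo $q_m$ is $m$, so the primes
$q_m$ are distinct and $q_m>m$. Multiplying over $m$, we obtain
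\begin{equation}
\label{eq:tau}
s(2^n-1)\ge\frac1{6n}\prod_{m\mid n}m=\frac16\,n^{\tau(n)/2-1},
\end{equation}
where $\tau(n)$ is the number of divisors of $n$. Thus $s(u_n)\le D$
implies that $\tau(n)\ll\log D$.

If $p\mid u_n$, then the order $t$ of $2$ modulo $p$ divides $n$. The
primes $p\le z$ with a given $t$ divide $2^t-1$ and are congruent to $1$
modulo $t$. So there are at most $\min\{t,z/t\}\le z^{1/2}$ of them. Hence
only $O(z^{1/2}\log D)$ primes of $\cP$ divide $u_n$, and $n$ is regular
by~\eqref{eq:P large}.
\end{proof}

For general power sums we use determinants. If $x_1,\ldots,x_r$ are
distinct positive numbers and $h_1,\ldots,h_r$ are distinct real numbers,
then
\begin{equation}
\label{eq:Vand}
\det\left(x_i^{h_j}\right)_{1\le i,j\le r}\ne0.
\end{equation}
Indeed, by Rolle's theorem and induction, a nontrivial real linear
combination of the functions $h\mapsto x_i^h$ has at most $r-1$ real
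zeros.

\begin{lemma}
\label{lem:Irreg}
With either choice of parameters and for sufficiently large $D$, the
number of irregular $n\le N$ is $O(N(\log D)^{-3}+1)$.
\end{lemma}

\begin{proof}
Suppose that $n+h_1,\ldots,n+h_k$ are irregular, where
$0=h_1<\ldots<h_k$. Then at least $\#\cP/2$ primes $p\in\cP$ satisfy all
the congruences
$$
\sum_{i=1}^kc_ia_i^n\,a_i^{h_j}\equiv0\pmod p,\qquad j=1,\ldots,k.
$$
If $p\nmid c_1a_1$, the vector $(c_ia_i^n)_{i=1}^k$ is nonzero modulo $p$,
and so $p$ divides $\det(a_i^{h_j})$. By~\eqref{eq:Vand} this determinant
is a nonzero integer, and its absolute value is at most $k!\,a_1^{kh_k}$.
Hence
$$
2^{\#\cP/2}\le c_1a_1\cdot k!\,a_1^{kh_k}.
$$
By~\eqref{eq:P large} we get $h_k\gg\#\cP\gg(\log D)^3$. So any $k$
irregular integers span an interval of length $\gg(\log D)^3$, and the
bound follows.
\end{proof}

In the last lemma we approximate $\sqrt{u_n}$ by a truncated binomial
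series, as Corvaja and Zannier do in~\cite{CoZa}. We need uniformity in
$d$, and so use a determinant where they use the Subspace Theorem.

\begin{lemma}
\label{lem:Mult}
Suppose that $u_n$ is a nonsquare power sum. Then for $N\ge2$, uniformly
in $d$,
$$
\#\{n\le N\ |\ s(u_n)=d\}\ll\log N.
$$
\end{lemma}

\begin{proof}
Choose $n_0$ with $\sum_{i=2}^k|c_i/c_1|(a_i/a_1)^{n_0}<1$. For
$n\ge n_0$ we expand $(u_n/(c_1a_1^n))^{1/2}$ by the binomial series,
which remains absolutely convergent after all powers are multiplied out.
Only finitely many monomials in $a_2/a_1,\ldots,a_k/a_1$ exceed any given
positive number. Collecting equal ones, we obtain
$$
\sqrt{u_n}=\sqrt{c_1a_1^n}\,\sum_{j\ge0}e_j\delta_j^n,
$$
with rational $e_j\ne0$ and rational $1=\delta_0>\delta_1>\ldots>0$. Since
$u_n$ is nonsquare, the series does not terminate, and so $\delta_j\to0$.

Put $\rho_j=\delta_j\sqrt{a_1}$ and fix $J\ge1$ with $\rho_J<1$. Absolute
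convergence at $n=n_0$ implies that
\begin{equation}
\label{eq:expand}
\sqrt{u_n}=\sqrt{c_1}\sum_{j=0}^Je_j\rho_j^n+O\left(\rho_{J+1}^n\right),
\qquad n\ge n_0.
\end{equation}

Suppose that $n\ge n_0$ and that $s(u_{n+h_l})=d$ for $l=0,\ldots,J$,
where $0=h_0<\ldots<h_J=H$ are even integers. Let
$$
V=\det\left(\rho_j^{h_l}\right)_{0\le j,l\le J},
$$
and let $\Delta$ be the determinant obtained on replacing the row $j=J$ by
$(\sqrt{u_{n+h_l}})_{l=0}^J$.

The numbers $\rho_0^2,\ldots,\rho_J^2$ are rational, with a common
denominator $b$, say. Thus $b^{(J+1)H}V$ is an integer, which is nonzero
by~\eqref{eq:Vand}, and $b^{(J+1)H}\Delta$ is an integer multiple of
$\sqrt d$. Hence there is a constant $C>1$, depending only on the power
sum, such that
\begin{equation}
\label{eq:Liouv}
C^{-H}\le|V|\le C^H,\qquad\text{and}\qquad
\Delta=0\ \text{ or }\ |\Delta|\ge C^{-H}.
\end{equation}
Now we insert~\eqref{eq:expand} in the last row of $\Delta$. The terms
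with $j<J$ are multiples of the other rows. So, after enlarging $C$ if
necessary,
\begin{equation}
\label{eq:Delta}
\Delta=\sqrt{c_1}\,e_J\rho_J^nV+O\left(C^H\rho_{J+1}^n\right).
\end{equation}

Fix $\gamma>0$ with $C^{2\gamma}<\min\{\rho_J/\rho_{J+1},1/\rho_J\}$, and
assume that $H\le\gamma n$. The ratio of the error term to the main term
in~\eqref{eq:Delta} is then $O((C^{2\gamma}\rho_{J+1}/\rho_J)^n)$, which
tends to zero. So for large $n$ we have
$$
0<C^H|\Delta|\ll\left(C^{2\gamma}\rho_J\right)^n.
$$
This contradicts~\eqref{eq:Liouv} once $n$ exceeds a bound which does not
depend on $d$.

Consequently, for large $x$ the interval $[x,(1+\gamma)x]$ contains at
most $J$ even and at most $J$ odd solutions of $s(u_n)=d$. Apart from a
bounded initial segment, $[1,N]$ is covered by $O(\log N)$ such intervals.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Mers}--\ref{thm:Weak}}

We may assume that $D$ and $N$ are large and that $\varepsilon<1$.

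Theorem~\ref{thm:Mers} follows from Lemmas~\ref{lem:T}
and~\ref{lem:Mers}, with the choice~\eqref{eq:choice1} and
$\vartheta=\varepsilon$.

For a nonsquare power sum, Lemmas~\ref{lem:Irreg} and~\ref{lem:Mult} give
\begin{equation}
\label{eq:Main}
\#\{n\le N\ |\ s(u_n)\le D\}\ll T(D)\log N+\frac{N}{(\log D)^3}+1.
\end{equation}
We take $D=\exp((\log N)^A)$ and use~\eqref{eq:choice1} with
$\vartheta=1/(2A)$. Then $T(D)\ll\exp(\sqrt{\log N})$ by
Lemma~\ref{lem:T}, which proves Theorem~\ref{thm:Sqfree}.

For Theorem~\ref{thm:Rad} we keep this $D$ and take
$\vartheta=\varepsilon/(2A)$. First let $u_n$ be nonsquare. If
$\rad(u_n)\le D$, then $s(u_n)\le D$. Moreover $u_n$ has only $O(\log D)$
distinct prime factors, so $n$ is regular by~\eqref{eq:P large}.
Lemmas~\ref{lem:T} and~\ref{lem:Mult} now show that
$$
\#\{n\le N\ |\ \rad(u_n)\le D\}\ll T(D)\log N
\ll\exp\left((\log N)^\varepsilon\right).
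$$

Next suppose that~\eqref{eq:square} holds. Comparing the largest and the
smallest roots on the two sides, we find that
$(\delta_0/\delta_r)^2=a_1/a_k$, and in particular $r\ge1$. Clearing
denominators, we obtain positive integers $b_1,b_2$ and a power sum $v_n$
of the form~\eqref{eq:u} with
$$
b_1^2b_2^{2n}u_n=c_1a_1^nv_n^2
$$
for all large $n$. Thus $\rad(v_n)\le b_1b_2\,\rad(u_n)$, and the result
for $v_n$ with $A+1$ in place of $A$ implies the result for $u_n$. This
step replaces the ratio of the extreme roots, a rational number greater
than $1$, by its square root, which is again rational. So after finitely
many steps we reach a nonsquare sum. This proves Theorem~\ref{thm:Rad}.

Finally we make the choice~\eqref{eq:choice2}. For this choice we have
used neither Lemma~\ref{lem:QRH} nor part~(ii) of Lemma~\ref{lem:Smooth}.
Lemmas~\ref{lem:T} and~\ref{lem:Mers} give
$M(D)\ll D^{0.2852}\le D^{2/7}$. For $D=N^{7/2}$ we have
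$T(D)\ll N^{0.9982}$, and~\eqref{eq:Main} completes the proof of
Theorem~\ref{thm:Weak}.

\section{Remarks}

The value $7/8$ in Lemma~\ref{lem:QRH} is not important. Any constant less
than $1$ gives Theorems~\ref{thm:Mers}--\ref{thm:Rad}, after the exponents
in Lemma~\ref{lem:W1} and in~\eqref{eq:choice1} are adjusted.

The two questions of the introduction can be answered without
Lemma~\ref{lem:QRH} at all. In the proof of Theorem~\ref{thm:Weak},
part~(ii) of Lemma~\ref{lem:Smooth} lets us take $\lambda$ and $\eta$
arbitrarily small, with $z=(\log D)^{1/\lambda}$ and $\beta=\lambda/2$.
This gives $M(D)=D^{o(1)}$ and replaces $7/2$ by any constant.

Fix a prime $p$ and an integer $t$ not divisible by $p$. An elliptic curve
with trace $t$ over the field of $p^n$ elements has Frobenius field
$\Q(\sqrt{t^2-4p^n})$. By Theorem~\ref{thm:Sqfree}, for almost all $n$ the
discriminant of this field exceeds, in absolute value, any fixed power of
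$\log p^n$.

Our proofs do not cover recurrences with irrational roots, such as the
Fibonacci numbers. For these one would first need a version of
Lemma~\ref{lem:Smooth} for primes which split completely in a given number
field.

The bounds obtained here are still far from the exponential growth
predicted by the $abc$-conjecture, and they allow exceptional indices. In
particular, we do not prove that $s(2^n-1)>n^A$ for every sufficiently
large $n$. The method compares different terms of the sequence, so it
gives no information about any single one.

\end{document}
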